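# On $Z_{2^k}$-Duality of Binary Codes: A Proof by Counting Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov proved that two generalizations $\varphi$ and $\Phi$ of the Gray map send dual linear $Z_{2^k}$-codes to binary codes related by the MacWilliams identity. We obtain this theorem by counting one set of walks in two ways. The proof uses no earlier MacWilliams identity and no information on the weight distributions of perfect codes. The first two walk counts also lead to a short proof, without induction, of the classification of $Z_{2^k}$-linear Hadamard codes and co-$Z_{2^k}$-linear extended 1-perfect codes.

## I. Introduction

Since the work of Nechaev [1] and of Hammons, Kumar, Calderbank, Sloane, and Solé [2], linear codes over $Z_4$ have been used to explain properties of nonlinear binary codes. In particular, the Gray images of dual $Z_4$-codes are *formally dual*: their weight enumerators are MacWilliams transforms of each other. Carlet's extension $\varphi$ of the Gray map to $Z_{2^k}$ [3] loses this property. Krotov [4] restored it by introducing a second, set-valued map $\Phi$ and proving that $\varphi(\mathcal C)$ and $\Phi(\mathcal C^\perp)$ are formally dual for every linear $Z_{2^k}$-code $\mathcal C$.

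The proof in [4] combines three facts:

1. Carlet's identity, a symmetrized form of the MacWilliams identity for complete weight enumerators over $Z_{2^k}$;
2. three formulas for the transformed weight enumerators of arbitrary, possibly nonlinear, extended 1-perfect codes;
3. a rule for substituting those enumerators into the symmetrized one.

The first two are quoted there without proof. The only other proof known to us, by Shi, Wu, and Krotov [5], treats $Z_pZ_{p^k}$-additive codes. It follows the same three steps, with $\Phi$ built from the cosets of a linear code and step 2 based on Delsarte's theorems.

The proof below needs none of these steps. It rests on the observation that *the inverse of $\Phi$ is a covering of a graph by the hypercube, while the weights of $\varphi$ give the eigenvalues of that graph*. We count the walks from zero to $\Phi(\mathcal C^\perp)$. Counting in the hypercube gives one side of the MacWilliams identity, and counting in the covered graph gives the other.

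The individual tools are known. Lemma 2.1 is the character formula for the homogeneous weight [6], which was used to find spectra of coset graphs in [7]. For binary linear codes, the walk count is a form of the power moment identities of Pless [8]. For such codes, walks in the hypercube and in a coset graph were compared by Friedman and Tillich [9], and in exponential form by Ye [10]. A related general formula for the weight enumerator of an equitable partition of a Hamming graph appears in [11]. Our contribution is to recognize $\varphi$ and $\Phi$ as the two sides of such a count. No result of these papers is assumed.

Section II defines the two maps and proves one short lemma about each. Section III proves the duality theorem and notes that the argument also gives the duality theorem of [5]. Section IV recovers the constructions and the classification that form the second part of [4].

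## II. Definitions and Basic Facts. Two Gray Maps and One Graph

A binary $(N,M,d)$ code is a set of $M$ words of length $N$ at pairwise Hamming distances at least $d$. The parameters $(N,2N,N/2)$ define *Hadamard codes*, and the parameters $(N,2^N/2N,4)$ define *extended 1-perfect codes*. The weight enumerator of a code $B$ of length $N$ is
$$W_B(X,Y)=\sum_{v\in B}X^{N-wt(v)}Y^{wt(v)},$$
where $wt$ is the Hamming weight.

Fix $k\ge2$ and $n\ge1$, and put $m=2^{k-1}$ and $N=mn$. Let $\omega$ be a primitive complex $2m$th root of unity. A *linear code* is a subgroup $\mathcal C$ of $Z_{2m}^n$, and $\mathcal C^\perp$ is its dual under the usual inner product. Then
$$\frac1{|\mathcal C|}\sum_{c\in\mathcal C}\omega^{c\cdot x}=\begin{cases}1&\text{if }x\in\mathcal C^\perp,\\0&\text{otherwise.}\end{cases}\tag{1}$$
Indeed, the sum is unchanged when multiplied by $\omega^{c'\cdot x}$ for any $c'\in\mathcal C$.

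Let $e_1,\dots,e_n$ be the standard basis of $Z_{2m}^n$, and put
$$S=\{ue_j \mid u\in Z_{2m}\text{ odd},\ 1\le j\le n\}.$$
Thus $|S|=N$ and $S=-S$. Let $\Gamma$ be the graph on $Z_{2m}^n$ in which the neighbors of $x$ are the words $x+s$, $s\in S$. Its graph metric is the metric $d^\diamond$ of [4]. The *hypercube* is the graph on $Z_2^N$ that joins words at Hamming distance 1.

### A. $Z_{2^k}$-Linear Codes

Take any Hadamard code $\{a_x\mid x\in Z_{2m}\}$ of length $m$, indexed so that $a_0$ is the zero word and $a_{x+m}$ is the complement of $a_x$. Put
$$\varphi(x_1,\dots,x_n)=(a_{x_1},\dots,a_{x_n}).$$
The images of linear codes under $\varphi$ are called *$Z_{2^k}$-linear*.

If $x-y\notin\{0,m\}$, the distances from $a_x$ to $a_y$ and to $a_{y+m}$ are both at least $m/2$ and add up to $m$, so both equal $m/2$. Hence the distance between $a_x$ and $a_y$ is $0$, $m$, or $m/2$ according as $x-y$ is $0$, $m$, or neither. In particular, the distance between $\varphi(c)$ and $\varphi(c')$ is $wt(\varphi(c-c'))$. We define
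$$\lambda(c)=N-2\,wt(\varphi(c))=m\bigl(|\{j\mid c_j=0\}|-|\{j\mid c_j=m\}|\bigr).\tag{2}$$

**Lemma 2.1.** *For every $c\in Z_{2m}^n$, we have $\sum_{s\in S}\omega^{c\cdot s}=\lambda(c)$.*

*Proof:* Position $j$ contributes the geometric sum $\omega^{c_j}\sum_{r=0}^{m-1}\omega^{2rc_j}$. This is $m$ if $c_j=0$, is $-m$ if $c_j=m$, and is $0$ otherwise. ∎

### B. Co-$Z_{2^k}$-Linear Codes

Take any partition $\{H_x\mid x\in Z_{2m}\}$ of $Z_2^m$ into extended 1-perfect codes, indexed so that $0\in H_0$ and the weights of the words of $H_x$ have the parity of $x$. Put
$$\Phi(x_1,\dots,x_n)=H_{x_1}\times\dots\times H_{x_n},\qquad \Phi(\mathcal C)=\bigcup_{x\in\mathcal C}\Phi(x).$$
The images of linear codes under $\Phi$ are called *co-$Z_{2^k}$-linear*.

Each $v\in Z_2^N$ lies in $\Phi(x)$ for exactly one $x$, which we denote by $\sigma(v)$. Thus $\sigma(0)=0$ and $\Phi(\mathcal C)=\sigma^{-1}(\mathcal C)$.

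**Lemma 2.2.** *The map $\sigma$ sends the neighbors of any $v$ in the hypercube bijectively onto the neighbors of $\sigma(v)$ in $\Gamma$.*

*Proof:* Consider one of the $n$ blocks of $v$, lying in $H_x$, say. Flipping one of its bits produces $m$ words at pairwise distance 2. They lie in $m$ different codes $H_y$, each with $y-x$ odd. There are exactly $m$ such $y$, so each occurs once. ∎

## III. $Z_{2^k}$-Duality by Counting Walks

### A. The Duality Theorem

The two lemmas suffice for the main theorem of [4], for every choice of the Hadamard code and the partition above.

**Theorem 3.1.** *For a linear code $\mathcal C\subseteq Z_{2^k}^n$, the binary codes $C=\varphi(\mathcal C)$ and $B=\Phi(\mathcal C^\perp)$ satisfy*
$$W_C(X,Y)=\frac1{|B|}\,W_B(X+Y,\,X-Y).$$

*Proof:* Let $\nu_\ell$ be the number of walks of length $\ell$ in the hypercube that start at $0$ and end in $B$. We compute $F(t)=\sum_{\ell\ge0}\nu_\ell\,t^\ell/\ell!$ in two ways. The series converges because $\nu_\ell\le N^\ell$.

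*In the hypercube.* There are $\ell!/(\ell_1!\cdots\ell_N!)$ walks from $0$ that flip bit $i$ exactly $\ell_i$ times for each $i$, where $\ell=\sum_i\ell_i$. They end at $v$ if and only if $\ell_i\equiv v_i\pmod 2$ for all $i$. Summing $t^{\ell_i}/\ell_i!$ over even $\ell_i$ gives $\cosh t$, and summing over odd $\ell_i$ gives $\sinh t$. Hence
$$F(t)=W_B(\cosh t,\ \sinh t).$$

*In $\Gamma$.* By Lemma 2.2, applied at each step, $\sigma$ is a bijection from the walks starting at $0$ in the hypercube to those starting at $0$ in $\Gamma$. A walk ends in $B$ if and only if its image ends in $\mathcal C^\perp$. By (1) and Lemma 2.1,
$$\begin{aligned}\nu_\ell&=\bigl|\{(s_1,\dots,s_\ell)\in S^\ell\mid s_1+\dots+s_\ell\in\mathcal C^\perp\}\bigr|\\&=\frac1{|\mathcal C|}\sum_{c\in\mathcal C}\Bigl(\sum_{s\in S}\omega^{c\cdot s}\Bigr)^{\ell}=\frac1{|\mathcal C|}\sum_{c\in\mathcal C}\lambda(c)^\ell.\end{aligned}\tag{3}$$
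Hence, by (2),
$$F(t)=\frac1{|\mathcal C|}\sum_{c\in\mathcal C}e^{t\lambda(c)}=\frac1{|\mathcal C|}\,W_C(e^t,e^{-t}).$$

Comparing the two expressions, we get
$$|\mathcal C|\,W_B(X+Y,X-Y)=2^N\,W_C(X,Y)$$
for $X=e^t$ and $Y=e^{-t}$. Both sides are homogeneous of degree $N$, and $X/Y$ takes infinitely many values, so this is a polynomial identity. At $(X,Y)=(1,0)$ it reads $|\mathcal C||B|=2^N$, and the theorem follows. ∎

**Remark 3.2.** Since $|B|=|\mathcal C^\perp|(2^m/2m)^n$, the last equality recovers the standard facts $|\mathcal C||\mathcal C^\perp|=(2m)^n$ and $\mathcal C^{\perp\perp}=\mathcal C$. We use them in Section IV.

### B. Note on Other Primes and Mixed Alphabets

The same argument gives the duality theorem of [5]. This subsection is not used later.

Let $p$ be a prime, and let $\mathcal C$ be a subgroup of $\prod_j Z_{pm_j}$, where each $m_j\ge1$ is a power of $p$. Put $N=\sum_j m_j$. Duality is defined by the pairing $\prod_j\omega_j^{c_jx_j}$, where $\omega_j=\exp(2\pi\sqrt{-1}/(pm_j))$. The two maps act on a symbol $x$ in position $j$ as follows.

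- The injective map $\varphi$ replaces $x$ by a $p$-ary word of length $m_j$. Its weight is $0$ if $x=0$, is $m_j$ if $x$ is a nonzero multiple of $m_j$, and is $(p-1)m_j/p$ otherwise.
- The map $\Phi$ replaces $x$ by the part $H_x$ of a partition of $Z_p^{m_j}$ into $pm_j$ codes of distance at least 3. The words of $H_x$ have coordinate sum $x$ modulo $p$. The parts need not be cosets of a linear code.

Let $S$ consist of the unit multiples of the $e_j$. Lemma 2.2 keeps its proof, with $(p-1)m_j$ neighbors in block $j$. In Lemma 2.1, the sum over the units is the sum over all elements minus the sum over the multiples of $p$. It equals $(p-1)m_j$, $-m_j$, or $0$ in the three cases listed for $\varphi$. So (3) holds with $\lambda(c)=(p-1)N-p\,wt(\varphi(c))$.

Put $X=e^{(p-1)t}$ and $Y=e^{-t}$. The second count then gives $F(t)=W_C(X,Y)/|\mathcal C|$. In the first count, each coordinate walks on the complete graph with $p$ vertices. If $A$ is its adjacency matrix, then $\cosh t$ and $\sinh t$ are replaced by the diagonal and off-diagonal entries of $e^{tA}$, which are $(X+(p-1)Y)/p$ and $(X-Y)/p$. Concluding as before, we obtain
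$$W_C(X,Y)=\frac1{|B|}\,W_B\bigl(X+(p-1)Y,\ X-Y\bigr).$$

## IV. Extended Perfect Codes and Hadamard Codes

We return to $Z_{2^k}$ and determine the linear codes whose images are Hadamard or extended 1-perfect (Theorem 4.2). In [4], completeness of the list rests on an induction through punctured codes, which finds a codeword with all entries odd. Here that induction is replaced by a choice of generators in the group of syndromes. Syndromes were used to classify non-extended additive 1-perfect codes in [12] and [5].

### A. $\overline1$-Perfect Codes

Call a word of $Z_{2m}^n$ or $Z_2^N$ *even* or *odd* according to the parity of its coordinate sum. Following [4], a set of even words in $\Gamma$ or in the hypercube is *$\overline1$-perfect* if every odd word has exactly one neighbor in it. For completeness, we include the following standard fact, with the argument of [4, Section IV].

**Proposition 4.1.** *A code $B\subseteq Z_2^N$ containing $0$ is extended 1-perfect if and only if it is $\overline1$-perfect.*

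*Proof:* If $B$ is $\overline1$-perfect, then $N|B|=2^{N-1}$. Distinct codewords are at even distance and have no common neighbor, so their distance is at least 4.

Conversely, the neighbors of the words of an $(N,2^N/2N,4)$ code are $2^{N-1}$ distinct and pairwise nonadjacent vertices. Each of the $N2^{N-1}$ edges of the hypercube therefore has exactly one end among them. By connectedness they form a parity class, and this is the odd class because $0\in B$. ∎

### B. Construction and Classification

For a tuple $I=(i_1,\dots,i_k)$ of nonnegative integers, put
$$K_I=(2^{k-1}Z_{2^k})^{i_1}\times(2^{k-2}Z_{2^k})^{i_2}\times\dots\times(Z_{2^k})^{i_k}.$$
This group has order $2^{i_1+2i_2+\dots+ki_k}$. Every finite abelian group of exponent dividing $2^k$ is isomorphic to some $K_I$. As in [4], let $\mathcal D_I$ be generated by the rows of the matrix with columns $(1,\kappa)$, $\kappa\in K_I$, and let $\mathcal H_I=\mathcal D_I^\perp$.

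Linear codes are *equivalent* if one is obtained from the other by permuting the coordinates and multiplying them by odd constants. The duals of equivalent codes are equivalent, by the same permutation and the inverse constants. By (2), these operations preserve $\lambda$.

**Theorem 4.2.** *Let $\mathcal D$ and $\mathcal H=\mathcal D^\perp$ be linear codes in $Z_{2^k}^n$. The following conditions are equivalent:*

- *(a) $\varphi(\mathcal D)$ is a Hadamard code;*
- *(b) $\mathcal H$ is $\overline1$-perfect;*
- *(c) $\Phi(\mathcal H)$ is an extended 1-perfect code;*
- *(d) $\mathcal D$ is equivalent to $\mathcal D_I$, and $\mathcal H$ to $\mathcal H_I$, for some $I$ with $i_1+2i_2+\dots+ki_k=\log_2n$.*

*Proof:* **(b)⇔(c).** The map $\sigma$ is onto and preserves parity. By Lemma 2.2, a word $v$ has as many neighbors in $\Phi(\mathcal H)$ as $\sigma(v)$ has in $\mathcal H$. Now apply Proposition 4.1.

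**(a)⇒(b).** We use the familiar second-moment form of the Plotkin argument. By (a), we have $|\mathcal D|=2N$ and $-N\le\lambda(c)\le0$ for all nonzero $c\in\mathcal D$. Also $\lambda(0)=N$. So (3), applied to $\mathcal D$, gives
$$\nu_2+N\nu_1=\frac1{2N}\sum_{c\in\mathcal D}\lambda(c)\bigl(\lambda(c)+N\bigr)\le N.$$
The pairs $(s,-s)$ already contribute $N$ to $\nu_2$. Hence $\nu_2=N$, $\nu_1=0$, and $\lambda(c)\in\{0,-N\}$ for all nonzero $c\in\mathcal D$.

Since $\nu_1=0$, the values of $\lambda$ on $\mathcal D$ sum to zero, so $-N$ occurs. Thus $(m,\dots,m)\in\mathcal D$, and all words of $\mathcal H$ are even. Of the $2N$ cosets of $\mathcal H$, exactly $N$ therefore consist of odd words. Since $\nu_2=N$, the $N$ elements of $S$ lie in different cosets. So each odd coset contains exactly one of them, which is (b).

**(b)⇒(d).** Let $G=Z_{2m}^n/\mathcal H$, and let $b_j\in G$ be the class of $e_j$. Parity is well defined on $G$, and (b) says:

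(∗) *Each odd element of $G$ equals $ub_j$ for exactly one pair $(u,j)$ with $u\in Z_{2m}$ odd.*

In particular, every odd element $g=ub_j$ has the largest possible order $2m$, because $g+mg=(u+m)b_j\ne g$.

Write $G$ as a direct sum of cyclic groups. At least one of their generators, say $g_0$, is odd. Subtract $g_0$ from each of the other odd generators. The resulting elements still generate $G$, and no order has increased, so the sum is still direct. Thus $G=\langle g_0\rangle\oplus K$, where all elements of $K$ are even. We may therefore identify $G$ with $Z_{2m}\times K_I$ for some $I$, the parity of an element being that of its first coordinate.

Write $b_j=z_j(1,\kappa_j)$ with $z_j$ odd. The equality $(1,\kappa)=ub_j$ holds if and only if $u=z_j^{-1}$ and $\kappa=\kappa_j$. So, by (∗), the list $\kappa_1,\dots,\kappa_n$ contains each element of $K_I$ once. Consequently,
$$\mathcal H=\Bigl\{h\in Z_{2m}^n\Bigm|\sum_j h_jz_j(1,\kappa_j)=0\Bigr\}$$
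is equivalent to $\mathcal H_I$, and its dual $\mathcal D$ is equivalent to $\mathcal D_I$.

**(d)⇒(a).** We may assume $\mathcal D=\mathcal D_I$. Its words are the lists of values of the functions $\kappa\mapsto\alpha+\beta\cdot\kappa$ on $K_I$. There are $2m|K_I|=2N$ such functions, since multiplication by a constant defines exactly $2^j$ different maps on $2^{k-j}Z_{2^k}$.

Let $c$ be a nonzero codeword. If $c$ is constant, then $\lambda(c)\le0$ by (2). Otherwise the image of $\kappa\mapsto\beta\cdot\kappa$ is a nonzero subgroup of $Z_{2^k}$, so $\beta\cdot\kappa_0=m$ for some $\kappa_0\in K_I$. Translation by $\kappa_0$ exchanges the positions where $c$ is $0$ with those where it is $m$, and so $\lambda(c)=0$. In both cases $wt(\varphi(c))\ge N/2$. Hence $\varphi(\mathcal D)$ is an $(N,2N,N/2)$ code. ∎

## References

[1] A. A. Nechaev, "Kerdock code in a cyclic form," *Discrete Math. Appl.*, vol. 1, no. 4, pp. 365–384, 1991.

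[2] A. R. Hammons, Jr., P. V. Kumar, A. R. Calderbank, N. J. A. Sloane, and P. Solé, "The $Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes," *IEEE Trans. Inf. Theory*, vol. 40, no. 2, pp. 301–319, 1994.

[3] C. Carlet, "$Z_{2^k}$-linear codes," *IEEE Trans. Inf. Theory*, vol. 44, no. 4, pp. 1543–1547, 1998.

[4] D. S. Krotov, "On $Z_{2^k}$-dual binary codes," *IEEE Trans. Inf. Theory*, vol. 53, no. 4, pp. 1532–1537, 2007. arXiv:math/0509325.

[5] M. Shi, R. Wu, and D. S. Krotov, "On $Z_pZ_{p^k}$-additive codes and their duality," *IEEE Trans. Inf. Theory*, vol. 65, no. 6, pp. 3841–3847, 2019. arXiv:1809.00008.

[6] T. Honold, "Characterization of finite Frobenius rings," *Arch. Math.*, vol. 76, pp. 406–415, 2001.

[7] M. Shi, Z. Sepasdar, R. Wu, and P. Solé, "Two weight $Z_{p^k}$-codes, $p$ odd prime," arXiv:1708.05347, 2017.

[8] V. Pless, "Power moment identities on weight distributions in error correcting codes," *Inform. Control*, vol. 6, pp. 147–152, 1963.

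[9] J. Friedman and J.-P. Tillich, "Generalized Alon–Boppana theorems and error-correcting codes," *SIAM J. Discrete Math.*, vol. 19, no. 3, pp. 700–718, 2005.

[10] Z. Ye, "Graph-theoretic approaches to coding bounds via coset graphs," arXiv:2611.41378, 2026.

[11] D. S. Krotov, "On weight distributions of perfect colorings and completely regular codes," *Des. Codes Cryptogr.*, vol. 61, no. 3, pp. 315–329, 2011. arXiv:0907.0001.

[12] J. Borges and J. Rifà, "A characterization of 1-perfect additive codes," *IEEE Trans. Inf. Theory*, vol. 45, no. 5, pp. 1688–1697, 1999.
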